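# Acoustic peaks in the event-averaged flow spectrum of relativistic heavy-ion collisions: an exact solution

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether the root mean square flow coefficients $v_n^{rms}$ of central heavy-ion collisions retain acoustic peaks after the initial fluctuations are averaged over all positions. We answer this for linear fluctuations of an ideal conformal fluid in Gubser flow, following the energy all the way to a distant calorimeter. The response of every harmonic to every initial mode is obtained in closed form, with no early-time approximation. Low harmonics are suppressed through an exact factor $n^2-1$. For every positive, non-increasing initial power spectrum we prove $v_3^{rms}>v_4^{rms}>v_5^{rms}$. For independent sources, from pointlike up to a width of about 0.86 fm at the median radius, we prove that the spectrum has a peak at $n=3$ and a dip at $n=5$. For sources of nonzero width there is also a second peak. Averaging over events therefore does not by itself erase the acoustic oscillations. Viscosity and hadronization are not included.

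## I. Introduction

Mishra, Mohapatra, Saumia and Srivastava [1] proposed that $v_n^{rms}$ in central collisions should resemble the power spectrum of the cosmic microwave background, with suppressed superhorizon modes followed by acoustic peaks. They modeled these effects by multiplying the initial anisotropies by $2H_s/\lambda$ and $\cos\omega\tau$. Neither factor was obtained from a solution of the fluid equations. Later simulations [2] found a first peak near $n=3$–$4$, but left the question of a coherent series of peaks open.

Most analytic work uses Gubser flow [3] and its perturbations [4]. Staig and Shuryak [5] found a minimum near $n=7$ and a maximum near $n=9$ for a hot spot at a fixed radius, and deferred the average over radii. Gorda and Romatschke [6] found that the minimum moves with the hot spot. They concluded that no well-defined minimum should remain at $n<10$ after averaging.

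Closed expressions for the harmonics have relied on the early-time approximation [7,8], as does a recent calculation of energy correlators in perturbed Gubser flow [9]. Acoustic oscillations of detector correlators have been derived for quantum fluctuations of the infinite Milne flow [10]. To our knowledge, they have not been established for the event-averaged spectrum of a finite fireball.

Here we carry out this average exactly for the harmonics of the transverse energy flow. For a conformal fluid this observable needs no freezeout prescription. Writing $v_n\equiv v_n^{rms}$, we obtain

$$N v_n^2=\sum_{\ell\ge n}C_\ell\,t_{\ell n},\qquad t_{\ell n}=\Big[\tfrac{3}{16}(n^2-1)\Big]^2(2\ell+1)\,\mu_{\ell n}^2 . \tag{1}$$

Here $N$ is the number of sources and $C_\ell$ is the initial power spectrum. The $\mu_{\ell n}$ are given by Gamma functions and a finite recurrence. For every positive, non-increasing $C_\ell$ we then prove

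$$v_1=0,\qquad v_3>v_4>v_5, \tag{2}$$

$$v_2<v_3\ \text{ if }\ C_2-C_3\le\tfrac25C_4,\qquad v_5<v_6\ \text{ if }\ C_5-C_6\le C_6-C_{14}. \tag{3}$$

Both conditions hold for white noise and for sources of nucleon size. The initial spectrum is monotonic, so the peak and the dip are produced by the evolution.

Section II defines the ensemble, and section III the evolution and the observable. Section IV derives the suppression of low harmonics. Section V gives the closed form and bounds the infinite sum. Equations (2) and (3) are proved in section VI, and section VII contains our conclusions.

## II. The fireball and its initial fluctuations

We consider a boost-invariant ideal fluid with $\epsilon=3P\propto T^4$ and sound speed $c_s=1/\sqrt3$. With $1/q$ the transverse size, define $\xi$ and $\theta$ by

$$q(\tau\pm r)=\tan\frac{\xi\pm(\pi-\theta)}{2}.$$

The Minkowski metric becomes

$$\Omega^2\left(-d\xi^2+d\theta^2+\sin^2\theta\,d\phi^2+\sin^2\xi\,d\eta^2\right),\qquad \Omega^{-1}=q(\cos\xi-\cos\theta),$$

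with $\tau=\Omega\sin\xi$ and $r=\Omega\sin\theta$. The physical region is $0<\xi<\theta\le\pi$. The collision occurs at $\xi=0$, where $qr=\cot(\theta/2)$ maps the transverse plane onto a unit sphere. Future null infinity is the surface $\theta=\xi$. We abbreviate

$$s=\sin\xi,\qquad x=\cos\xi,\qquad L=\ell(\ell+1).$$

In the metric without the factor $\Omega^2$, Gubser flow is a fluid at rest with temperature proportional to $s^{-1/3}$ [3,4]. Its entropy per unit rapidity is uniform on the sphere.

Let $\sigma=\sum\sigma_{\ell m}Y_{\ell m}$ be the relative fluctuation of the entropy density as $\tau\to0$. We use

$$Y_{\ell m}=\sqrt{\frac{2\ell+1}{4\pi}}\;p_{\ell|m|}(\theta)\,e^{im\phi},\qquad p_{\ell n}=\sqrt{\frac{(\ell-n)!}{(\ell+n)!}}\;P_\ell^n(\cos\theta),$$

with the sign chosen so that $p_{\ell n}>0$ near $\theta=0$. The ensemble is specified, for $\ell\geq1$, by

$$\langle\sigma_{\ell m}\sigma^*_{\ell'm'}\rangle=\frac{4\pi}{N}\,C_\ell\,\delta_{\ell\ell'}\delta_{mm'}. \tag{4}$$

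The main example is the independent source model [11]. Place $N$ equal sources independently, with probability proportional to the mean entropy density. They are then uniform on the sphere, so point sources give Eq. (4) with $C_\ell=1$. Smearing each source with the heat kernel of angular width $w$ gives

$$C_\ell=e^{-w^2L}. \tag{5}$$

The physical width at radius $r$ is $w(1+q^2r^2)/2q$, which equals $w/q$ at the median radius $r=1/q$. For the standard value $1/q=4.3$ fm, $w=1/5$ corresponds to 0.86 fm.

We work to first order in $\sigma$ throughout. Point sources mean the limit $w\to0$ of this linear theory.

## III. Basic equations of the model

### A. Coherent sound modes

Let $\delta$ be the relative temperature perturbation and $\mathbf v$ the velocity on the sphere. Entropy conservation and the Euler equation give the perturbation equations of Ref. [4] in the form

$$3\,\partial_\xi\delta+\nabla\cdot\mathbf v=0,\qquad \partial_\xi(s^{-1/3}\mathbf v)=-s^{-1/3}\nabla\delta .$$

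We assume no initial transverse flow, meaning $s^{-1/3}\mathbf v\to0$ as $\xi\to0$. This is the coherence assumption of Ref. [1]. Since $\delta\to\sigma/3$ initially, the solution is

$$\delta=\frac{s^{1/3}}{3}\sum\sigma_{\ell m}f_\ell'\,Y_{\ell m},\qquad \mathbf v=-\frac{s^{1/3}}{3}\sum\sigma_{\ell m}f_\ell\,\nabla Y_{\ell m},$$

where

$$f_\ell''+\frac{x}{3s}f_\ell'+\frac L3f_\ell=0,\qquad f_\ell\simeq\tfrac32\,\xi^{2/3}\quad(\xi\to0). \tag{6}$$

The exponents of Eq. (6) are $0$ and $2/3$ at both endpoints. Hence $f_\ell$ is bounded and $f_\ell'=O(s^{-1/3})$. Sound cannot cross from $\theta<\xi$ into the physical region, so we may solve on the whole sphere.

### B. Energy flow at infinity

A calorimeter at midrapidity measures [12,9]

$$\mathcal E(\phi)=\frac{dE_T}{d\eta\,d\phi}=\lim_{r\to\infty}r^2\int du\,T_{uu},\qquad u=\tau-r .$$

We define

$$V_n=\frac{\int d\phi\,e^{in\phi}\mathcal E}{\int d\phi\,\mathcal E},\qquad v_n^2=\langle|V_n|^2\rangle .$$

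These are the energy-weighted flow coefficients (see also Ref. [13]), taken in a fixed laboratory frame as in Ref. [1].

On $\theta=\xi$ we have $qu=-\cot\xi$ and $\partial_u=qs^2k$, where $k=\partial_\xi+\partial_\theta$ is null. The rescaled stress tensor $\tilde T_{\mu\nu}=\Omega^2T_{\mu\nu}$ therefore gives

$$\mathcal E=q\int_0^\pi d\xi\,s^4\,\tilde T(k,k).$$

For an ideal fluid, $\tilde T(k,k)=\frac43\tilde\epsilon\,(1-v_\theta)^2/(1-\mathbf v^2)$, with $\tilde\epsilon\propto s^{-4/3}(1+\delta)^4$. To first order,

$$\frac{\delta\mathcal E}{\mathcal E}=\frac1I\int_0^\pi d\xi\,s^{8/3}\,(4\delta-2v_\theta)\Big|_{\theta=\xi},\qquad I=\int_0^\pi s^{8/3}d\xi=\frac{\sqrt\pi\,\Gamma(11/6)}{\Gamma(7/3)} .$$

Write $f=f_\ell(\xi)$ and $p=p_{\ell n}(\xi)$. Each mode contributes $\int s^3(2f'p+fp')\,d\xi$. One integration by parts gives, for $n\ge1$,

$$V_n=\frac{2}{3I}\sum_{\ell\geq n}\sqrt{\frac{2\ell+1}{4\pi}}\;\sigma_{\ell,-n}\int_0^\pi(s^3f'-3s^2xf)\,p\,d\xi . \tag{7}$$

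## IV. Sound horizon and suppression of low harmonics

The function $p$ satisfies $p''+(x/s)p'+(L-n^2/s^2)p=0$. Define

$$W=s^3f'p'-s^2xf'p-\tfrac23s^2xfp'+\left[\tfrac L3s^3+\tfrac23(s-2s^3)\right]fp .$$

Differentiate and eliminate $f''$ and $p''$. The terms in $f'p'$ and $fp'$ cancel, leaving

$$W'=-\tfrac23(L-2)\,(s^3f'-3s^2xf)\,p+(n^2-1)\,(sf'-\tfrac23xf)\,p . \tag{8}$$

The function $W$ vanishes at both endpoints.

Next define $H_\ell(\xi)=\frac{16}{9}\int_0^\xi sf_\ell\,d\xi'$. Equation (6) gives $(sf'-\frac23xf)'=-\frac13(L-2)sf$. Therefore

$$sf'-\tfrac23xf=-\tfrac{3}{16}(L-2)H_\ell,$$

and $H_\ell$ satisfies

$$H_\ell''-\frac{5x}{3s}H_\ell'+\frac{L-2}{3}H_\ell=0,\qquad H_\ell\simeq\xi^{8/3}\quad(\xi\to0). \tag{9}$$

For $\ell\ge2$ we integrate Eq. (8) and divide by $L-2$. For $\ell=n=1$ we have $f=\frac32s^{2/3}$, and the integral in Eq. (7) vanishes by symmetry about $\pi/2$. Thus, for all $n\geq1$,

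$$V_n=-\frac{3}{16}(n^2-1)\sum_{\ell\ge n}\sqrt{\frac{2\ell+1}{4\pi}}\;\sigma_{\ell,-n}\,\mu_{\ell n},\qquad \mu_{\ell n}=\frac1I\int_0^\pi H_\ell\,p_{\ell n}\,d\xi . \tag{10}$$

Averaging with Eq. (4) proves Eq. (1). In particular $V_1=0$, as momentum conservation requires.

The solution of Eq. (9) is hypergeometric, and it has a Mehler–Dirichlet representation [14]. With $\nu=\frac16\sqrt{12L+1}$,

$$H_\ell=s^{8/3}\,{}_2F_1\!\left(\tfrac{11}{6}+\nu,\tfrac{11}{6}-\nu;\tfrac73;\sin^2\tfrac\xi2\right)=\frac{2^{11/6}}{I}\int_0^\xi\cos(\nu t)\,(\cos t-\cos\xi)^{5/6}\,dt . \tag{11}$$

This representation exhibits the sound horizon. After an integration by parts, $H_\ell(\xi)$ is a superposition of $\sin(\nu t)/\nu$, for $0<t<\xi$, with positive weight. Also $\nu^2=c_s^2[(\ell+\frac12)^2-\frac16]$.

For $0<T<\pi$, the multiplier $\sin[(\ell+\frac12)T]/(\ell+\frac12)$ acts on the sphere by a convolution kernel. At distance $d<T$ this kernel is $(2\pi)^{-1}[2(\cos d-\cos T)]^{-1/2}$, and it is zero for $d>T$. The shift $-\frac16$ adds a Duhamel series of time convolutions of this kernel, all with positive coefficients. Hence $H_\ell(\xi)$ is the multiplier of a nonnegative kernel supported in $d\le c_s\xi$.

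By Eq. (10), one point source at azimuth $\phi_0$ therefore contributes

$$V_n=-\frac{e^{in\phi_0}}{N}\,(n^2-1)\int_{-\Delta}^{\Delta}g(\phi)\cos n\phi\,d\phi,\qquad g\ge0 .$$

Here $\Delta\le\pi$ is the largest azimuthal distance from the source at which its sound cone meets $\theta=\xi$. With $G=\int g\,d\phi$, we obtain

$$(n^2-1)\,G\cos n\Delta\;\le\;-Ne^{-in\phi_0}V_n\;\le\;(n^2-1)\,G\qquad(n\Delta\le\pi). \tag{12}$$

In this model Eq. (12) replaces the estimate $2H_s/\lambda\propto n$ of Ref. [1]. The superhorizon factor is $n^2-1$, with a correction controlled by $n\Delta$.

## V. Closed form of the spectrum

### A. Transfer coefficients

Fix $\ell$ and let $a_n=\sqrt{(\ell-n)(\ell-n-1)(\ell+n+1)(\ell+n+2)}$. Applying the raising and lowering operators for Legendre functions twice gives, for $n\geq2$,

$$a_n\,p_{\ell,n+2}=-2(n+1)\frac xs\,p'+\left[\frac{2n(n+1)}{s^2}-L-n(n+1)\right]p,$$

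$$a_{n-2}\,p_{\ell,n-2}=2(n-1)\frac xs\,p'+\left[\frac{2n(n-1)}{s^2}-L-n(n-1)\right]p .$$

Together with the Legendre equation these imply

$$(3n-5)a_np_{\ell,n+2}+(3n+5)a_{n-2}p_{\ell,n-2}-2n(L+9-3n^2)p=12n\left[p''+\frac53\Big(\frac xs\,p\Big)'+\frac{L-2}{3}p\right].$$

The operator on the right is the adjoint of the one in Eq. (9). Multiply by $H_\ell$ and integrate. The boundary terms vanish because $p=O(s^2)$, so

$$(3n-5)\,a_n\,\mu_{\ell,n+2}+(3n+5)\,a_{n-2}\,\mu_{\ell,n-2}=2n\,(L+9-3n^2)\,\mu_{\ell n}. \tag{13}$$

Since $a_\ell=a_{\ell-1}=0$, all coefficients follow from $\mu_{\ell\ell}$ and $\mu_{\ell,\ell-1}$.

To find these two, we substitute $z=\sin^2(\xi/2)$ and use Watson's sum for ${}_3F_2(1)$ [14]. For $\gamma>0$ and $\gamma-\lambda>-\frac12$ it gives

$$\int_0^\pi s^{2\gamma-1}\,{}_2F_1\!\left(\lambda+\nu,\lambda-\nu;\lambda+\tfrac12;\sin^2\tfrac\xi2\right)d\xi=\frac{\pi\,\Gamma(\gamma)\,\Gamma(\lambda+\frac12)\,\Gamma(\gamma-\lambda+\frac12)}{\prod_\pm\Gamma\!\left(\frac{1+\lambda\pm\nu}{2}\right)\Gamma\!\left(\gamma+\frac{1-\lambda\pm\nu}{2}\right)} .$$

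We have $p_{\ell\ell}=c_\ell s^\ell$ and $p_{\ell,\ell-1}=\sqrt{2\ell}\,c_\ell\,xs^{\ell-1}$, where $c_\ell=\sqrt{(2\ell)!}/(2^\ell\ell!)$. The first case is the integral above with $\lambda=\frac{11}{6}$ and $\gamma=\frac\ell2+\frac{11}{6}$.

In the second case we integrate $xs^{\ell+5/3}$ by parts. The derivative of the hypergeometric function in Eq. (11) is $\frac{3}{14}(\frac{121}{36}-\nu^2)\,s$ times the one with $\lambda=\frac{17}{6}$. The integral above then applies with $\gamma=\frac\ell2+\frac73$. The results are

$$\mu_{\ell\ell}=\Lambda_\ell\,\frac{\Gamma(\frac\ell2+\frac{11}{6})\,\Gamma(\frac{\ell+1}{2})}{\Gamma(\frac{17}{12}+\frac\nu2)\,\Gamma(\frac{17}{12}-\frac\nu2)},\qquad \mu_{\ell,\ell-1}=-\sqrt{2\ell}\,\Lambda_\ell\,\frac{\Gamma(\frac\ell2+\frac43)\,\Gamma(\frac\ell2)}{\Gamma(\frac{11}{12}+\frac\nu2)\,\Gamma(\frac{11}{12}-\frac\nu2)}, \tag{14}$$

where

$$\Lambda_\ell=\frac{\pi\,\Gamma(\frac73)\,c_\ell}{I\;\Gamma(\frac{17}{12}+\frac{\ell+\nu}{2})\,\Gamma(\frac{17}{12}+\frac{\ell-\nu}{2})}.$$

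The acoustic oscillation is carried by the Gamma functions with argument decreasing in $\nu$. Continued to real $n$, the lowest radial mode $\mu_{nn}$ has nodes at $n\approx4.42,\ 7.88,\dots$. The next one, $\mu_{n+1,n}$, has nodes at $n\approx1.70,\ 5.15,\ 8.61,\dots$. Both are thus close to a node at $n=5$. To prove a dip, we must show that the infinitely many higher modes do not fill it.

### B. A bound on short-wavelength modes

Let $\ell\ge14$. In the integral of Eq. (11), write $\cos\nu t={\rm Re}\,e^{i\nu t}$ and deform the contour onto the rays $t=iy$ and $t=\xi+iy$, with $y>0$. The first ray contributes a purely imaginary amount and drops out. On the second,

$$|\cos t-\cos\xi|=2\sinh(y/2)\,\sqrt{s^2+\sinh^2(y/2)} .$$

Introduce the Beta integrals

$$Z_\alpha=\int_0^\infty e^{-\nu y}\,[2\sinh(y/2)]^\alpha\,dy=\frac{\Gamma(\alpha+1)\,\Gamma(\nu-\alpha/2)}{\Gamma(\nu+\alpha/2+1)} .$$

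Jensen's inequality for the concave power $5/12$ gives

$$|H_\ell|\le\frac{2^{11/6}}{I}\,Z_{5/6}\,(s^2+b)^{5/12},\qquad b=\frac{Z_{17/6}}{4Z_{5/6}}=\frac{187}{48L-285}.$$

We now apply the Cauchy–Schwarz inequality to $\int H_\ell\,p\,d\xi$ with the weight $(s^2+b)/s$. The required integrals are

$$\int_0^\pi p^2s\,d\xi=\frac{2}{2\ell+1},\qquad\int_0^\pi\frac{p^2}{s}\,d\xi=\frac1n,\qquad\int_0^\pi\frac{s\,d\xi}{(s^2+b)^{1/6}}\le\int_0^\pi s^{2/3}d\xi=\frac85I .$$

Since $\frac85\,2^{11/3}\,\Gamma(\frac{11}{6})^2/I^3<6.55$, we find

$$(2\ell+1)\,\mu_{\ell n}^2\le6.55\left[2+\frac{(2\ell+1)b}{n}\right]\left[\frac{\Gamma(\nu-\frac{5}{12})}{\Gamma(\nu+\frac{17}{12})}\right]^2 .$$

For $\ell\ge14$ we have $(2\ell+1)b<0.56$, $\nu>8.36$ and $\nu>0.9996\,(\ell+\frac12)/\sqrt3$. Wendel's inequality [15] states that $\Gamma(z+a)/\Gamma(z)\ge z(z+a)^{a-1}$ for $z>0$ and $0<a<1$. Taking $z=\nu+\frac7{12}$ and $a=\frac56$ gives

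$$\frac{\Gamma(\nu-\frac{5}{12})}{\Gamma(\nu+\frac{17}{12})}\le\frac{(\nu+\frac{17}{12})^{1/6}}{(\nu-\frac5{12})(\nu+\frac7{12})}\le1.012\,\nu^{-11/6}.$$

Collecting the constants,

$$t_{\ell n}\le\tfrac{16}{9}\,(n^2-1)^2\left(2+\frac{0.56}{n}\right)\left(\ell+\tfrac12\right)^{-11/3}. \tag{15}$$

By convexity, $(\ell+\frac12)^{-11/3}\le\int_\ell^{\ell+1}z^{-11/3}dz$. Hence, for $\ell_1\ge14$,

$$\sum_{\ell\ge\ell_1}t_{\ell n}\le\tfrac23\,(n^2-1)^2\left(2+\frac{0.56}{n}\right)\ell_1^{-8/3}. \tag{16}$$

In particular, Eq. (1) converges even for point sources.

## VI. Results

Table I evaluates the closed expressions (13) and (14). No simulation is involved. For example, $\ell=5$ has $\nu=19/6$, and Eq. (14) gives $\mu_{55}=-0.02907$ and $\mu_{54}=0.08176$. Equation (13) then gives $\mu_{53}=0.03901$ and $\mu_{52}=-0.01666$.

**Table I.** The weights $t_{\ell n}$ and their sums over $\ell\le13$, each accurate to 0.001. The last row is an upper bound on $R_n=\sum_{\ell\ge14}t_{\ell n}$.

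| $\ell$ | $n=2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|
| 2 | 1.247 | | | | | | |
| 3 | 0.018 | 1.348 | | | | | |
| 4 | 0.004 | 0.496 | 0.150 | | | | |
| 5 | 0.001 | 0.038 | 0.582 | 0.188 | | | |
| 6 | 0.000 | 0.000 | 0.322 | 0.016 | 0.523 | | |
| 7 | 0.000 | 0.000 | 0.039 | 0.259 | 0.390 | 0.194 | |
| 8 | 0.000 | 0.003 | 0.000 | 0.179 | 0.007 | 0.715 | 0.003 |
| 9 | 0.000 | 0.003 | 0.001 | 0.020 | 0.086 | 0.517 | 0.172 |
| 10 | 0.000 | 0.000 | 0.007 | 0.000 | 0.069 | 0.052 | 0.652 |
| 11 | 0.000 | 0.000 | 0.006 | 0.001 | 0.002 | 0.015 | 0.502 |
| 12 | 0.000 | 0.000 | 0.001 | 0.010 | 0.003 | 0.012 | 0.081 |
| 13 | 0.000 | 0.000 | 0.000 | 0.007 | 0.000 | 0.003 | 0.000 |
| sum | 1.272 | 1.889 | 1.107 | 0.681 | 1.081 | 1.508 | 1.411 |
| $R_n<$ | 0.013 | 0.083 | 0.29 | 0.28 | 1.51 | 2.81 | 4.82 |

The last row is Eq. (16) with $\ell_1=14$, except for $n=5$. In that column we use six more terms:

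$$10^3\,t_{\ell5}=0.7,\ 0.0,\ 0.3,\ 1.3,\ 0.7,\ 0.0\qquad(\ell=14,\dots,19).$$

Their sum is below 0.004, and Eq. (16) with $\ell_1=20$ bounds the remainder by 0.276.

Now let $C_\ell$ be positive and non-increasing, with limit $C_\infty$. For two harmonics $i$ and $j$, put $D_m=\sum_{\ell\le m}(t_{\ell i}-t_{\ell j})$. Summation by parts in Eq. (1) gives

$$N(v_i^2-v_j^2)=\sum_mD_m\,(C_m-C_{m+1})+D_\infty C_\infty .$$

All the factors multiplying the $D$'s are nonnegative. Table I gives $D_m$ for $m\le13$, and $D_m\ge D_{13}-R_j$ for larger $m$. There are four cases.

1. For $(i,j)=(3,4)$, we have $D_m>0.4$ for all $m\ge3$. Hence $N(v_3^2-v_4^2)>0.4\,C_3$.

2. For $(i,j)=(4,5)$, we have $D_m>0.1$ for all $m\ge4$. Hence $N(v_4^2-v_5^2)>0.1\,C_4$.

3. For $(i,j)=(3,2)$, we have $D_2>-1.25$, $D_3>0$, and $D_m>0.55$ for $m\ge4$. Hence
$$N(v_3^2-v_2^2)>0.55\,C_4-1.25\,(C_2-C_3).$$

4. For $(i,j)=(6,5)$, we have $D_5>-0.19$, $D_m>0.25$ for $6\le m\le13$, and $D_m>0.1$ for $m\ge14$. Hence
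$$N(v_6^2-v_5^2)>0.25\,(C_6-C_{14})+0.1\,C_{14}-0.19\,(C_5-C_6).$$

The first two cases prove Eq. (2), and the last two prove Eq. (3).

For the sources of Eq. (5), the two conditions in Eq. (3) read

$$e^{14w^2}-e^{8w^2}\le\tfrac25,\qquad e^{12w^2}+e^{-168w^2}\le2 .$$

The first expression increases with $w$ and is less than 0.38 at $w=1/5$. The second is convex in $w^2$, equals 2 at $w=0$, and is less than 1.62 at $w=1/5$. Therefore

$$0=v_1<v_2<v_3>v_4>v_5<v_6\qquad\text{for all }0\le w\le\tfrac15 . \tag{17}$$

For $w>0$, Eq. (15) and $n\le\ell$ show that $v_n\to0$ as $n\to\infty$. Combined with $v_6>v_5$, this forces a second maximum at some $n\ge6$.

These features are large. For point sources, Table I gives

$$1.21<v_3/v_2<1.25,\qquad Nv_3^2>1.88,\qquad Nv_5^2<0.97,\qquad Nv_7^2>1.50 .$$

For $w=1/8$, a width of 0.54 fm at the median radius, the remainder of Eq. (1) is at most $C_{14}R_n<0.038\,R_n$. This gives the following enclosures.

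| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $Nv_n^2>$ | 1.15 | 1.50 | 0.65 | 0.29 | 0.46 | 0.45 | 0.23 |
| $Nv_n^2<$ | 1.16 | 1.52 | 0.68 | 0.32 | 0.53 | 0.56 | 0.42 |

In this case the second peak lies at $n=6$ or $7$, and its power exceeds that of the dip by more than 40%.

The following geometric picture suggests why the averaging is ineffective. It is an interpretation and was not used in the proof. For a source in the outer region, the extreme azimuth is reached at a time $\xi$ at which the sound ray makes an angle $\arccos c_s$ with the meridian. Spherical trigonometry then gives

$$\tan\Delta=\frac{\sqrt{1-c_s^2}\,\sin c_s\xi}{\sin\xi\cos c_s\xi-c_s\cos\xi\sin c_s\xi}.$$

As the source moves inward from $r=\infty$ to $qr\approx1.6$, $\Delta$ changes only from $35^\circ$ to $46^\circ$. These sources therefore modulate the power with similar periods, $\pi/\Delta\approx4$–$5$, and can stay in phase over the first few harmonics.

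## VII. Conclusions

We have derived the superhorizon suppression and the acoustic peaks proposed in Ref. [1] from the fluid equations, for a finite expanding fireball and with the full average over events. The suppression factor is $n^2-1$. For independent sources the first peak lies at $n=3$, consistent with the trend in the simulations of Ref. [2]. The harmonic $n=5$, where the estimate of Ref. [1] placed the first peak for its finite freezeout time, is here the first minimum. Equations (1), (13) and (14) give all harmonics for any initial spectrum of the form (4).

The result is a statement about linear, ideal, conformal hydrodynamics on the Gubser profile, including its dilute tail. Ref. [6] considered hadron spectra at a finite freezeout temperature, and also viscous evolution, so we do not contradict those calculations. We have shown that averaging over source positions does not by itself remove the minimum below $n=10$. Whether the dip and the second peak survive viscosity, nonlinear mode coupling and hadronization is not settled here. The exact spectrum provides a reference against which each of these effects can be measured.
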